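\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={160mm,247mm},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\lH}{\mathcal{H}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cR}{\check R}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title{Classifying integrable nearest neighbour chains\\ with polynomially many commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give explicit equations for the integrable nearest-neighbour chains with local space $\C^d$, for every $d$ and without assuming Hermiticity or diagonalisability. A Hamiltonian density comes from a regular $R$-matrix if and only if its boosted charges satisfy $[\bQ_r,\bQ_{r+1}]=0$ for $r\le(d^4+d^2+2d)/4$. Integrability can therefore be decided in polynomially many arithmetic operations. One commutator is enough for $d=2$, but we construct chains that first fail at $r=\lfloor d^2/4\rfloor-2$, and the growth remains quadratic if the density of a given Hamiltonian may be changed freely. Finally, a chain that passes the first test and fails a later one must have Jordan blocks that grow at least linearly with its length.
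\end{abstract}

\section{Introduction}

An integrable spin chain carries a tower of commuting local charges $\bQ_2,\bQ_3,\dots$, the first of which is its Hamiltonian $\bH=\sum_j\lH_{j,j+1}$. When each site is a copy of $\V=\C^d$, the usual source of such a tower is a solution of the Yang-Baxter equation
\begin{equation}\label{YBE}
R_{12}(u,v)R_{13}(u,w)R_{23}(v,w)=R_{23}(v,w)R_{13}(u,w)R_{12}(u,v)
\end{equation}
that is holomorphic near $u=v$ and regular,
\begin{equation}\label{reg}
R(\theta,\theta)=P,\qquad P\,\partial_uR(u,\theta)\big|_{u=\theta}=\lH(\theta).
\end{equation}
Here $P$ is the permutation. We call a density $\lH$ \emph{integrable} if it arises in this way. For $R$-matrices of difference form, $R=R(u-v)$, the density is constant.

The charges can be written down without knowing $R$, using the boost operator \cite{Tetelman,Links}:
\begin{equation}\label{boost}
\bB=\sum_j j\,\lH_{j,j+1},\qquad \bQ_2=\bH,\qquad \bQ_{r+1}=\partial_\theta\bQ_r+[\bB,\bQ_r].
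\end{equation}
We say that $\lH$ \emph{passes test $r$} if $[\bQ_r,\bQ_{r+1}]=0$ for all $\theta$. For constant $\lH$, test 2 is the Reshetikhin condition \cite{KS}, which Grabowski and Mathieu proposed as a criterion of integrability \cite{GM}.

De Leeuw, Pribytok and Ryan \cite{dLPR} solved test 2 for all constant complex densities with $d=2$. They found 14 families and an $R$-matrix for each, so that for $d=2$ the single test classifies the solutions of difference form. Their six new families are generically not diagonalisable, and they raised the problem of $d>2$. The classification for $d=2$ was later extended beyond difference form \cite{Split,CdL}.

For general $d$, the expansion of \eqref{YBE} gives an infinite sequence of conditions on $\lH$ \cite{Bibikov,Zhang}, and Zhang \cite{Zhang} asked whether they follow from the first. Hokkyo \cite{Hokkyo} proved that for Hermitian chains test 2 makes all boosted charges commute. Sanatani, Shiraishi and Ishii \cite{SSI} showed that for constant $\lH$ the commutativity of the whole tower yields an $R$-matrix. They concluded that test 2 suffices when $\bH$ is diagonalisable on all sufficiently long periodic chains. This hypothesis excludes models such as the new ones of \cite{dLPR}.

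In this paper we treat all complex densities and ask how many tests are needed. The answer is polynomial in $d$. Call $\lH$ \emph{triangular} if it lies in $\fb\otimes\fb$, where $\fb$ is the algebra of upper triangular matrices in a fixed basis. Classes 1 to 4 of \cite{dLPR} are of this kind.

\begin{theorem}\label{thm1}
Let $\lH(\theta)\in\End(\C^d\otimes\C^d)$ be holomorphic on a disc. It is integrable if and only if it passes the tests
\[
2\le r\le D:=\tfrac14(d^4+d^2+2d).
\]
If $\lH$ is triangular, the tests $2\le r\le d^3$ suffice. If $\lH$ is constant and integrable, its $R$-matrix can be taken entire and of difference form.
\end{theorem}

Let $K(d)$ be the least integer such that the tests $2\le r\le K(d)$ imply integrability for every constant density on $\C^d\otimes\C^d$. The result of \cite{dLPR} gives $K(2)=2$.

\begin{theorem}\label{thm2}
For $d\ge3$ we have $K(d)\ge\max\{3,\lfloor d^2/4\rfloor-2\}$. Moreover, for $\ell\ge3$ and $d=6\ell+6$ there is a Hamiltonian with a constant density that passes all tests $r<\ell^2-2$, although no density of this Hamiltonian comes from a regular $R$-matrix of difference form.
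\end{theorem}

\begin{theorem}\label{thm3}
Let $\lH$ be constant and pass test 2. Suppose that for a single length $L\ge5$ all Jordan blocks of the periodic Hamiltonian have size at most $\max\{1,L/10\}$. Then $\lH$ is integrable. The statement becomes false if this bound is replaced by $L+1$.
\end{theorem}

The linear threshold in Theorem~\ref{thm3} is thus optimal up to a constant. The exponent of $K(d)$ is not determined here: we only place it between 2 and 4.

The order-by-order construction of $R$, together with the ideas behind Lemmas~\ref{defect} and \ref{charges}, is taken from \cite{SSI}. We give full proofs because we need them with $\theta$-dependence and with the exact leading term. The new step behind Theorem~\ref{thm1} is that the first obstruction is already visible on chains of three or four sites, where it forces many Taylor coefficients of the transfer matrix to be linearly independent.

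\section{Setting}

\paragraph{Notation}
For operators $X$ on two sites and $W$ on three sites we abbreviate $X_j=X_{j,j+1}$ and $W_j=W_{j,j+1,j+2}$. Put $R=P\cR$. After moving the permutations to the left, the difference of the two sides of \eqref{YBE} is $P_{13}Y$, where
\begin{equation}\label{Y}
Y(u,v,w)=\cR_2(u,v)\cR_1(u,w)\cR_2(v,w)-\cR_1(v,w)\cR_2(u,w)\cR_1(u,v).
\end{equation}
We call $Y$ the defect.

\paragraph{Boost operator}
On the infinite chain, a formal sum of operators of bounded range acts by commutator on the algebra of local operators. We identify the sum with this derivation, which amounts to dropping multiples of the identity. Such sums form a Lie algebra that contains $\bB$. Hence \eqref{boost} and all the tests make sense for every $\lH$. A commutator of translation invariant sums vanishes if and only if it vanishes on long periodic chains.

\paragraph{Densities}
A three-site operator is \emph{telescoping} if it has the form $X_2-X_1$. We write $\bW=\sum_jW_j$ on the infinite chain, and $\bW_L$ for the same sum on the periodic chain of length $L\ge3$.

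\begin{lemma}\label{tele}
For traceless $W$ the following are equivalent: (a) $W$ is telescoping; (b) $\bW=0$; (c) $\bW_3=0$ and $\bW_4=0$. The operator $X$ in (a) can be chosen as a fixed rational linear function of $W$ that maps $\fb^{\otimes3}$ to $\fb^{\otimes2}$.
\end{lemma}

\begin{proof}
Clearly (a) implies (b) and (c). Split each factor $\End\V$ as $\C1\oplus\fsl$. The support of a component is the set of sites on which it is traceless, and components with different supports are linearly independent. A component $1\otimes X$ differs from $X\otimes1$ by a telescoping operator. Shifting all components to the left gives
\begin{equation}\label{normal}
W=X_2-X_1+w^{(1)}\otimes1\otimes1+w^{(2)}\otimes1+w^{(3)},
\end{equation}
with $w^{(1)}\in\fsl$, $w^{(2)}\in\fsl\otimes\fsl$ and $w^{(3)}\in\fsl\otimes\End\V\otimes\fsl$. This $X$ has the stated properties; it is essentially Kennedy's inversion formula \cite{Kennedy}.

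If $\bW=0$, consider the translates of the components of the $w^{(i)}$ whose support contains site $0$. Their sum commutes with all operators on that site and has zero partial trace there, so it vanishes. Their supports are distinct, so all $w^{(i)}$ vanish.

For (c), write $w^{(3)}=w'+w''$ with $w'\in\fsl^{\otimes3}$ and $w''\in\fsl\otimes1\otimes\fsl$. On four sites, the only translates that share a support are those of $w''$. Thus $\bW_4=0$ gives $w^{(1)}=w^{(2)}=w'=0$. On three sites the translates of $w''$ have distinct supports, so $\bW_3=0$ then gives $w''=0$.
\end{proof}

The same decomposition shows that two densities of one Hamiltonian differ by $a\otimes1-1\otimes a$ and a scalar. This change adds $\sum_ja_j$ to $\bB$, so it can affect the tests, as was noted in \cite{dLPR}.

\section{Approach}\label{approach}

We look for a formal solution
\begin{equation}\label{series}
\cR(u,v)=1+(u-v)\lH(v)+\sum_{k\ge2}(u-v)^k\cR^{(k)}(v)
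\end{equation}
with holomorphic coefficients. Let $\cO_n$ stand for terms of degree at least $n$ in the differences of the spectral parameters. We call \eqref{series} \emph{$n$-approximate} if $Y=\cO_n$. Every such series is $2$-approximate, since both products in \eqref{Y} equal $1+(u-w)(\lH_1+\lH_2)+\cO_2$.

\begin{lemma}\label{defect}
If $\cR$ is $n$-approximate, there is a traceless holomorphic $W$ such that
\begin{equation}\label{phi}
Y=\varphi\,W(w)+\cO_{n+1},\qquad \varphi=(u-w)^n-(v-w)^n-(u-v)^n .
\end{equation}
\end{lemma}

\begin{proof}
Fix a base point and let $\eta(u,v,w)$ be the part of $Y$ of degree $n$ there. It is a homogeneous polynomial in the differences. The two products in \eqref{Y} have the same determinant, so $\tr\eta=0$.

On four sites put $M(a,b,c)=\cR_1(a,w)\cR_2(b,w)\cR_3(c,w)$. Up to $\cO_{n+1}$,
\begin{align*}
\cR_2(a,b)M(a,b,c)&=M(b,a,c)\cR_1(a,b)+\eta_1(a,b,w),\\
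\cR_3(b,c)M(a,b,c)&=M(a,c,b)\cR_2(b,c)+\eta_2(b,c,w).
\end{align*}
Use these rules to move both terms of $Y_2(a,b,c)$ through $M(a,b,c)$. They arrive on the right as the two terms of $Y_1(a,b,c)$. Collecting the corrections gives $z_2=z_1$, where
\[
z=\eta(a,b,c)-\eta(a,b,w)-\eta(b,c,w)+\eta(a,c,w).
\]
So $z$ is a scalar, and being traceless it is zero.

Define $W$ by $\partial_c\eta(a,c,w)|_{c=w}=n(a-w)^{n-1}W$. Differentiating $z=0$ in $c$ at $c=w$ gives $\partial_w\eta(a,b,w)=\partial_w\varphi(a,b,w)\,W$. Both $\eta$ and $\varphi$ vanish at $w=b$, because $Y(u,v,v)=0$. Hence $\eta=\varphi W$.
\end{proof}

\paragraph{Recursion}
Adding $(u-v)^nX(v)$ to $\cR$ changes $Y$ by $-\varphi\,(X_2-X_1)+\cO_{n+1}$. So if $W(\theta)$ is telescoping for all $\theta$, Lemma~\ref{tele} gives an $(n+1)$-approximate series that agrees with $\cR$ below order $n$. We start from $1+(u-v)\lH(v)$ and repeat this step. Either it continues forever and gives a formal solution, or it stops at some $n$, in which case we say that $\lH$ is \emph{obstructed at order $n$}. For triangular $\lH$ all steps stay in $\fb\otimes\fb$.

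\section{Computing commutators}

Throughout this section $\cR$ is $n$-approximate and $W$ is given by \eqref{phi}. We put $x=u-\theta$ and $y=v-\theta$, so that $\varphi(u,v,\theta)=x^n-y^n-(x-y)^n$.

\subsection{The infinite chain}

\begin{lemma}\label{charges}
For $r,s\ge2$,
\[
[\bQ_r,\bQ_s]=\begin{cases}0,& r+s<n+2,\\ (-1)^s\,n!\,\bW,& r+s=n+2.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $T_{p,q}(u)=\cR_q(u,\theta)\cdots\cR_{p+1}(u,\theta)\cR_p(u,\theta)$. At a fixed order in $x$, the conjugate of a local operator by $T_{p,q}(u)$ is local, and it is independent of $p,q$ once the interval is large. This defines a formal automorphism $\alpha(u)=1+x\bH+\dots$ of the algebra of local operators. Write
\[
\bQ(u)=\partial_u\alpha(u)\,\alpha(u)^{-1}=\sum_{a\ge0}\widetilde\bQ_a\frac{x^a}{a!},\qquad \widetilde\bQ_0=\bH .
\]

We first identify the coefficients. Differentiate $Y(u,\theta,w)$ in $w$ at $w=\theta$. With $\cR=\cR(u,\theta)$, and a dot for $\partial_\theta$ at fixed $u$, this gives the Sutherland equation
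\begin{equation}\label{suth}
\lH_j\cR_{j+1}\cR_j-\cR_{j+1}\cR_j\lH_{j+1}=\dot\cR_{j+1}\cR_j-\cR_{j+1}\dot\cR_j+\cO_{n-1}.
\end{equation}
Let $T^{(j)}$ be $T=T_{p,q}(u)$ with the factor $\cR_j$ dotted. Then $\lH_jT-T\lH_{j+1}=T^{(j+1)}-T^{(j)}+\cO_{n-1}$ for $p\le j<q$. Multiplying by $j$ and summing,
\[
\sum_{j=p}^{q-1}j\,\big(\lH_j-T\lH_{j+1}T^{-1}\big)=\big(-\dot T+qT^{(q)}-(p-1)T^{(p)}\big)T^{-1}+\cO_{n-1}.
\]
At each order the last two terms in the bracket contribute operators supported near $q$ and $p$, so they drop out on the infinite chain. Since $\sum_jj\lH_{j+1}=\bB-\bH$, we obtain
\[
\mathcal D\alpha=-\alpha\bH+\cO_{n-1},\qquad \mathcal D:=\partial_\theta+[\bB,\,\cdot\,].
\]
The operator $\mathcal D$ obeys the Leibniz rule and commutes with $\partial_u$. Hence $\mathcal D\,\partial_u\alpha=-\partial_u\alpha\,\bH+\cO_{n-2}$ and $\mathcal D\alpha^{-1}=\bH\alpha^{-1}+\cO_{n-1}$, which gives $\mathcal D\bQ(u)=\cO_{n-2}$. As $\partial_\theta x=-1$, this says that $\widetilde\bQ_{a+1}=\partial_\theta\widetilde\bQ_a+[\bB,\widetilde\bQ_a]$ for $a\le n-3$. Therefore $\widetilde\bQ_a=\bQ_{a+2}$ for $a\le n-2$.

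Next, $T_{p,q}(u)T_{p+1,q+1}(v)$ is the product of the pairs $\cR_j(u,\theta)\cR_{j+1}(v,\theta)$ in order of decreasing $j$. Moving $\cR(u,v)$ through these pairs with \eqref{Y} yields, up to $\cO_{n+1}$,
\[
\cR_{q+1}(u,v)\,T_{p,q}(u)T_{p+1,q+1}(v)=T_{p,q}(v)T_{p+1,q+1}(u)\,\cR_p(u,v)+\varphi\sum_{j=p}^qW_j .
\]
Thus $[\alpha(u),\alpha(v)]=\varphi\,\bW+\cO_{n+1}$. Expand $[\bQ(u),\bQ(v)]$ by the Leibniz rule. Every term is $\cO_{n-1}$ except the one containing $[\partial_u\alpha(u),\partial_v\alpha(v)]$, so
\[
[\bQ(u),\bQ(v)]=n(n-1)(x-y)^{n-2}\,\bW+\cO_{n-1}.
\]
Comparing coefficients proves the lemma.
\end{proof}

\subsection{Short chains}

On the periodic chain of length $L$ define
\[
t(u)=\tr_0R_{0L}(u,\theta)\cdots R_{01}(u,\theta).
\]
The operator $U=t(\theta)$ is the cyclic shift, and it commutes with $t(u)$. Put $U^{-1}t(u)=\sum_as_ax^a$. Then $s_0=1$, and $s_1=\bH_L$ is the periodic Hamiltonian. The next lemma holds to order $n$ even when $L$ is much smaller than $n$.

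\begin{lemma}\label{ring}
Let $L\ge3$ and $a,b\ge1$. Then
\[
[s_a,s_b]=\begin{cases}0,& a+b<n,\\ (-1)^{b+1}\binom na\bW_L,& a+b=n.\end{cases}
\]
\end{lemma}

\begin{proof}
Take two auxiliary spaces $A,B$ with spectral parameters $u,v$. Move $R_{AB}(u,v)$ through the product of the two monodromy matrices. At site $j$ this produces the error $P_{Aj}Y_{ABj}(u,v,\theta)$. Multiply by $R_{AB}^{-1}$ and trace over $A,B$. In the error terms every other $R$-matrix can be replaced by $P$ at the cost of $\cO_{n+1}$.

Set $\Pi_i=P_{Ai}P_{Bi}$. Using $P_{AB}P_{Bi}P_{Ai}=\Pi_iP_{AB}$ and $P_{AB}P_{Aj}=\Pi_j$, we find
\[
[t(u),t(v)]=\varphi\sum_{j=1}^L\tr_{AB}\big(\Pi_L\cdots\Pi_j\,W_{ABj}\,\Pi_{j-1}\cdots\Pi_1\big)+\cO_{n+1}.
\]
The factors $\Pi_L\cdots\Pi_{j+1}$ act on different physical sites from the rest, so they can be cycled to the right end of the trace. With indices modulo $L\ge3$,
\[
W_{ABj}\,\Pi_{j-1}\Pi_{j-2}=\Pi_{j-1}\Pi_{j-2}\,W_{j-2,j-1,j},
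\]
and $W_{j-2,j-1,j}$ commutes with the remaining $\Pi_i$. The $j$th term is therefore $U^2W_{j-2}$. Hence $[t(u),t(v)]=\varphi\,U^2\bW_L+\cO_{n+1}$, and we read off the coefficient of $x^ay^b$.
\end{proof}

\subsection{Counting}

\begin{lemma}\label{count}
Suppose that $W(\theta)$ is not telescoping for some $\theta$. Then $n\le2D-1$. If the coefficients of $\cR$ lie in $\fb\otimes\fb$, then also $n\le2d^3-1$.
\end{lemma}

\begin{proof}
Let $E$ be any representation of the algebra generated by the $s_a$ on which $\bW_L\ne0$. Choose $\psi\in E$ and $\xi\in E^*$ with $\xi\bW_L\psi\neq0$, and consider the skew form
\[
\omega(F,G)=\xi\,[F,G]\,\psi
\]
on $\End E$. By Lemma~\ref{ring}, the matrix $\omega(s_a,s_b)$ with $1\le a,b\le n-1$ vanishes above its antidiagonal and has no zero on it. So $\omega$ has rank at least $n-1$.

On the other hand, $\omega$ depends on $F$ only through the pair $(F\psi,\xi F)$. This pair lies in the hyperplane $\{(\psi',\xi'):\xi\psi'=\xi'\psi\}$ of $E\oplus E^*$. A skew form has even rank, so the rank of $\omega$ is at most $2\dim E-2$. We conclude that
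\begin{equation}\label{rank}
n\le2\dim E-1 .
\end{equation}

By Lemma~\ref{tele}, $\bW_L\neq0$ for $L=3$ or $L=4$. Take for $E$ an eigenspace of $U$ on which it is non-zero. Each orbit of $U$ on the product basis contributes at most one dimension to $E$. There are $D$ orbits for $L=4$, and $(d^3+2d)/3\le D$ orbits for $L=3$. This proves the first bound.

In the triangular case we have $s_a\in\fb^{\otimes L}$. Indeed,
\[
t(u)=\tr_0\big(P_{0L}\cdots P_{01}\,\cR_{L-1,L}\cdots\cR_{12}\cR_{01}\big),
\]
and $\tr_0(P_{0L}\cdots P_{01}F_0)=F_1U$ for any one-site operator $F$. Take $L=5$ and apply the character $\chi(F)=F_{11}$ of $\fb$ to sites 4 and 5. This is a representation of $\fb^{\otimes5}$ of dimension $d^3$.

To see that $\bW_5$ survives, repeat the reduction \eqref{normal} with the splitting $\fb=\C1\oplus\ker\chi$, now allowing a scalar term $w^{(0)}$. The image of $\bW_5$ is
\[
5w^{(0)}+w^{(1)}_1+w^{(1)}_2+w^{(1)}_3+w^{(2)}_{12}+w^{(2)}_{23}+w^{(3)}_{123}.
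\]
It vanishes only if all $w^{(i)}$ do, that is, only if $W$ is telescoping. So \eqref{rank} applies with $\dim E=d^3$.
\end{proof}

\section{Solutions}

\subsection{Proof of Theorem \ref{thm1}}

An exact solution is $n$-approximate with $W=0$ for every $n$. By Lemma~\ref{charges} it passes all tests.

Conversely, suppose that $\lH$ is obstructed at order $n$, so that $\bW\neq0$ for some $\theta$. If $n$ were even, Lemma~\ref{charges} with $r=s=(n+2)/2$ would give $\bW=0$. Hence $n=2r-1$, and the same lemma shows that $\lH$ fails test $r$. By Lemma~\ref{count} we have $r\le D$, and $r\le d^3$ in the triangular case. A density that passes the tests in Theorem~\ref{thm1} is therefore never obstructed, and it has a formal solution \eqref{series}.

\paragraph{Convergence}
Put $\cR=\cR(v,w)$ and $A=\cR^{-1}\partial_v\cR$. After multiplying $\cR$ by a scalar series $1+\cO_2$, we may assume that $\tr A=\tr\lH(v)$. Differentiating $Y=0$ in $u$ at $u=v$ gives
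\[
A_1-(\cR A\cR^{-1})_2=\cR_2\,\lH_1(v)\,\cR_2^{-1}-\cR_1^{-1}\,\lH_2(v)\,\cR_1 .
\]
The linear map $A\mapsto(A_1-(\cR A\cR^{-1})_2,\ \tr A)$ is injective at $\cR=1$. It therefore has a left inverse that is holomorphic in $\cR$ near $1$. So our series solves a holomorphic differential equation $\partial_v\cR=F(\cR,v)$ with $\cR(w,w)=1$, and it converges near the diagonal by Cauchy's theorem. This also shows that $R$ is unique up to a scalar factor.

\paragraph{Difference form}
If $\lH$ is constant the differential equation is autonomous, so $\cR=\cR(u-v)$. Rescale it so that $\tr\cR=d^2$. The relation
\[
\cR_2(u)\cR_1(2u)\cR_2(u)=\cR_1(u)\cR_2(2u)\cR_1(u)
\]
and the trace condition form a linear system for $\cR(2u)$, which has a unique solution when $\cR(u)=1$. By Cramer's rule, $\cR(2u)$ is a rational function of $\cR(u)$ that is regular at $1$. Iterating continues $\cR$ meromorphically to $\C$. An entire scalar factor removes the poles, and an exponential factor restores \eqref{reg}. \qed

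\subsection{Equations for the classification}

For constant $\lH$, run the recursion of Section~\ref{approach} for $n\le2D-1$. At step $n$, take $nW$ to be the coefficient of $(u-v)^{n-1}(v-w)$ in $Y$, and take $X$ from Lemma~\ref{tele}. The entries of $W-X_2+X_1$ are homogeneous polynomials of degree $n$ in $\lH$ with rational coefficients. By the proof above, their common zeros are exactly the integrable densities. For each $d$, the classification of solutions of difference form is thus the decomposition of this explicit variety into irreducible components.

The recursion takes fewer than $2D$ steps, and each step multiplies polynomials of degree less than $2D$ whose coefficients are $d^3\times d^3$ matrices. Integrability of a given constant density is therefore decided in a number of arithmetic operations that is polynomial in $d$.

\subsection{Triangular models}

For an integrable constant triangular density, the $R$-matrix has a closed form. Shift $\lH$ so that $(\chi\otimes\chi)\lH=0$, normalise $(\chi\otimes\chi)\cR=1$, and put $F=(\mathrm{id}\otimes\chi)\lH$. Then
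\begin{equation}\label{closed}
\cR(u)=(1\otimes e^{-uF})\;e^{u(\lH+2\cdot1\otimes F)}\;(1\otimes e^{-uF}).
\end{equation}
To prove this, use \eqref{suth}, which is now exact with $\dot\cR=-\partial_u\cR$. Applying $\chi$ to its last two sites gives $(\mathrm{id}\otimes\chi)\cR=e^{uF}$. Applying $\chi$ to its last site only then shows that $M=(1\otimes e^{uF})\cR(1\otimes e^{uF})$ satisfies $\partial_uM=(\lH+2\cdot1\otimes F)M$. Formula \eqref{closed} covers Classes 1 to 4 of \cite{dLPR} and their analogues in every dimension.

\section{Models that fail late}

We now prove Theorem~\ref{thm2}. All densities below are constant and have the form
\begin{equation}\label{gauge}
\lH=k+\delta\otimes1-1\otimes\delta,\qquad\text{so that}\qquad \bH=\sum_jk_j,\quad \bB=\sum_j(jk_j+\delta_j).
\end{equation}
The examples rest on matrix curves that commute with their first few derivatives but not with all of them. For the first derivative this phenomenon is classical; see \cite{HMS}. The one-site version of the tests corresponds to the relations of Fomin and Kirillov \cite{FK} for exponential solutions of the Yang-Baxter equation.

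\subsection{Class A}

For $d\ge3$ take $k=E_{13}\otimes1$ and $\delta=E_{21}+E_{32}$, where the $E_{ab}$ are matrix units. The matrix $[\delta,E_{13}]=E_{23}-E_{12}$ commutes with $E_{13}$. Hence
\[
\bQ_3=\sum_j(E_{23}-E_{12})_j,\qquad \bQ_4=\sum_j(E_{11}-2E_{22}+E_{33})_j .
\]
It follows that $[\bQ_2,\bQ_3]=0$, while $[\bQ_3,\bQ_4]=3\sum_j(E_{12}+E_{23})_j\ne0$. Thus $K(d)\ge3$.

\subsection{Class B}

Let $\V=\V_{\rm L}\oplus\V_{\rm R}$ with bases $e_1,\dots,e_p$ and $f_1,\dots,f_q$, where $p,q\ge2$. Let $\delta e_i=\lambda_ie_i$ and $\delta f_j=\mu_jf_j$, where the $p+q$ numbers $\lambda_i,\mu_j$ are linearly independent over the rationals. Write $|ij\rangle=e_i\otimes f_j$ and
\[
\nu_{ij}=\lambda_i+\mu_j-\tfrac12(\lambda_1+\mu_1+\lambda_p+\mu_q).
\]
These numbers are distinct and non-zero, and the only opposite pairs are $\nu_{11}=-\nu_{pq}$ and $\nu_{1q}=-\nu_{p1}$. Let $I$ be the set of all index pairs other than $(1,1)$, $(p,q)$ and $(1,q)$. It has $m=pq-3$ elements, and the $\nu_\alpha^2$ with $\alpha\in I$ are distinct. Define
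\begin{equation}\label{k}
k=\sum_{\alpha\in I}\Big(|11\rangle\langle\alpha|+c_\alpha|\alpha\rangle\langle pq|\Big),\qquad
c_\alpha=\frac1{\nu_\alpha}\prod_{\beta\in I\setminus\{\alpha\}}\frac1{\nu_\alpha^2-\nu_\beta^2}.
\end{equation}
The resulting density is triangular. By Lagrange interpolation, $\sum_\alpha c_\alpha\nu_\alpha^{2i+1}$ is $0$ for $0\le i<m-1$ and $1$ for $i=m-1$.

Put $\Delta=\delta\otimes1+1\otimes\delta$ and $k(t)=e^{t\Delta}ke^{-t\Delta}$. Then
\[
[k(s),k(t)]=2e^{\nu_{11}(s+t)}\sum_{\alpha\in I}c_\alpha\sinh\big(\nu_\alpha(t-s)\big)\;|11\rangle\langle pq| ,
\]
and the leading term of the sum is $(t-s)^{2m-1}/(2m-1)!$. So the operators $k^{(a)}=\ad_\Delta^ak$ satisfy $[k^{(a)},k^{(b)}]=0$ for $a+b<2m-1$. For $a+b=2m-1$ the commutator is a non-zero multiple of $|11\rangle\langle pq|$.

Operators supported on $\V_{\rm L}\otimes\V_{\rm R}$ annihilate each other when placed on adjacent bonds, because the shared site cannot lie in both summands. By \eqref{gauge} and induction,
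\[
\bQ_{a+2}=\sum_jk^{(a)}_j\qquad(a\le2m-1).
\]
Test $r$ involves $a+b=2r-3$, so the first test to fail is $r=m+1=pq-2$. Taking $p=\lfloor d/2\rfloor$ and $q=\lceil d/2\rceil$ proves the first part of Theorem~\ref{thm2}.

\subsection{Class C}

In Classes A and B one can restore integrability by setting $\delta=0$, which does not change $\bH$. We now add interactions that prevent this.

Start from Class B with $p=q=\ell$. Add states $e_i',e_i''$ for $1\le i\le\ell$, and a state $e_0$, to $\V_{\rm L}$. Extend $\delta$, and define two further diagonal operators, by
\[
\begin{array}{c|cccc}
 & e_i & e_i' & e_i'' & e_0\\ \hline
\delta & \lambda_i & 0 & -\lambda_i & 0\\
\kappa^1 & 0 & -\lambda_i & -\lambda_i & 0\\
\kappa^2 & 0 & 0 & -\lambda_i & 0
\end{array}
\]
Let
\[
N=\sum_i\big(|e_i\rangle\langle e_i'|+|e_i''\rangle\langle e_i'|+|e_i''\rangle\langle e_0|\big),
\]
and call its matrix units \emph{edges}. The product of any two edges is zero, and the edges connect all basis states of $\V_{\rm L}$. The table shows:
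\begin{itemize}
\item[$(*)$] Along each edge at least one of $\kappa^1,\kappa^2$ changes, and each one that changes does so by the same amount as $\delta$.
\end{itemize}
Enlarge $\V_{\rm R}$ in the same way, with $\mu_i$ in place of $\lambda_i$. Finally add four states $w_0,\dots,w_3$ with projectors $\pi_0,\dots,\pi_3$ and $\delta w_s=0$. The dimension is now $d=6\ell+6$. Let $g$ be diagonal on $\V$, with distinct eigenvalues and $gw_0=0$. A subscript L or R means that an operator acts on that summand and is zero elsewhere. With $k$ from \eqref{k}, set
\begin{align*}
\lH={}&k+\delta\otimes1-1\otimes\delta+\sum_{s=1,2}\big(\pi_s\otimes\kappa^s_{\rm L}-\kappa^s_{\rm R}\otimes\pi_s\big)\\
&+N_{\rm L}\otimes\pi_3+\pi_3\otimes N_{\rm R}+g_{\rm L}\otimes\pi_0+\pi_0\otimes(g-g_{\rm L}).
\end{align*}

\paragraph{The tests}
Every term preserves the \emph{type} of each site, which is L, R or one of the $w_s$. We can therefore compute commutators for fixed types. The chain then splits into independent clusters: adjacent pairs of types (L,R), and the remaining single sites of type L or R.

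On a pair, the outer bonds contribute only operators $\kappa^s$. These are diagonal and annihilate every $k^{(a)}$ from both sides. So the charges beyond $\bQ_2$, and all the commutators in the tests, are those of Class B.

On a single site, $\bH$ acts as $S=\pm\kappa+M$, with $\kappa\in\{0,\kappa^1,\kappa^2\}$ and $M\in\{0,N,g\}$. The sign is $+$ for type L and $-$ for type R. In both cases $\bB$ acts as $\delta-\kappa$ plus a multiple of $S$. If $M\neq N$, everything is diagonal. If $M=N$, then for $r\geq3$ the operator $\ad_{\delta-\kappa}^{r-2}N$ is a combination of edges along which $\delta-\kappa$ changes. By $(*)$, $\kappa$ is constant along these edges. So these operators commute with $S$ and with each other, and by induction they are the charges.

Hence $\lH$ passes the tests $r<\ell^2-2$ and fails test $\ell^2-2$.

\paragraph{Other densities}
Suppose that another constant density of $\bH$, obtained by replacing $\delta$ with $\delta+a$, were integrable. Both densities pass test 2. Subtracting gives $[\bH,[\bH,\sum_ja_j]]=0$, which we evaluate on a long periodic chain.

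Place a basis state $\sigma$ on one site and $w_0$ on all others. This is a left and right eigenvector of $\bH$ with eigenvalue $g(\sigma)$. The matrix element between two such vectors gives $(g(\sigma)-g(\sigma'))^2a_{\sigma\sigma'}=0$. So $a$ is diagonal.

Next place the types $(w_s,{\rm L},w_3)$, with $s=1$ or $2$, in a background of $w_0$. We get $[S,[S,a]]=0$ with $S=\kappa^s+N$. The coefficient of an edge in this expression is, up to sign, the change of $\kappa^s$ along it times the change of $a$. By $(*)$, $a$ is constant along every edge, and hence on $\V_{\rm L}$. The types $(w_3,{\rm R},w_s)$ give the same conclusion on $\V_{\rm R}$.

Thus $a$ depends only on the type, and $\sum_ja_j$ commutes with every term of $\bB$ and of the charges. The new density then has the same charges as $\lH$ and fails test $\ell^2-2$, a contradiction. This completes the proof of Theorem~\ref{thm2}. \qed

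\section{Properties of obstructed models}

The Hamiltonian of Class A has largest Jordan block of size $L+1$ on $L$ sites. This proves the last sentence of Theorem~\ref{thm3}. We now show that linear growth cannot be avoided.

Let $\lH$ be constant, pass test 2 and not be integrable. It is then obstructed at an order $n\ge5$. Fix $L\ge5$ and let $J$ be the largest size of a Jordan block of $\bH_L=s_1$. By Lemma~\ref{ring}, $\bW_L=[\bH_L,Z]$ for a multiple $Z$ of $s_{n-1}$. The same lemma makes $\bW_L$ a multiple of $[s_2,s_{n-2}]$, and both $s_2$ and $s_{n-2}$ commute with $s_1$. So $[\bH_L,\bW_L]=0$.

As in the Kleinecke-Shirokov argument \cite{Kleinecke}, the Leibniz rule now gives
\[
\ad_{\bH_L}^m(Z^m)=m!\,\bW_L^m,\qquad \ad_{\bH_L}^{m+1}(Z^m)=0 .
\]
On its generalised kernel, $\ad_{\bH_L}$ has nilpotency index at most $2J-1$. Therefore $\bW_L^m\ne0$ implies $m\le2J-2$.

We claim that $\bW_L^m\ne0$ for $m=\lfloor L/5\rfloor$. Let $i\le3$ be the largest index with $w^{(i)}\ne0$ in \eqref{normal}. Choose $m$ windows of $i$ consecutive sites, separated by gaps of at least two sites. Project $\bW_L^m$ onto operators that are traceless on the end sites of every window. Each translate of a $w^{(j)}$ meets at most one window. So a product of $m$ translates survives only if each window is met by exactly one of them, and that one must be $w^{(i)}$ placed on the window. The projection is thus $m!$ times a tensor power of $w^{(i)}$, which is not zero.

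We conclude that
\[
J\ge1+\tfrac12\lfloor L/5\rfloor>\max\{1,L/10\}\qquad\text{for every }L\ge5 .
\]
This proves Theorem~\ref{thm3}. \qed

\section{Graded vector spaces}

Let $\V=\C^{p|q}$ and let $\lH$ be even. Even operators on neighbouring sites embed into the graded tensor product without signs. So the tests are the same as in the ungraded case. Likewise, the graded Yang-Baxter equation for $R=P^{\rm gr}\cR$, with $\cR$ even, is again $Y=0$. The recursion of Section~\ref{approach} preserves evenness. Theorem~\ref{thm1} therefore holds for graded chains, with $d=p+q$.

\section{Conclusions and Discussion}

The method of \cite{dLPR}, in which one solves commutator equations for the density and recovers the $R$-matrix afterwards, is complete in every dimension once enough tests are imposed. For $d\ge3$ their number obeys
\[
\max\{3,\lfloor d^2/4\rfloor-2\}\le K(d)\le\tfrac14(d^4+d^2+2d).
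\]
In particular $d=2$ is the only dimension $d\ge2$ in which the Reshetikhin condition suffices for all densities, and no fixed number of commutators works in all dimensions.

Two problems remain open. We have not determined the exponent of $K(d)$. It lies between 2 and 4, and between 2 and 3 for triangular densities. The fourth site in Lemma~\ref{count} is needed only for obstructions with $\bW_3=0$, so excluding those would give a cubic bound in general. We have also not solved the equations for any $d\ge3$. For spin 1 we have $3\le K(3)\le24$, and by Theorem~\ref{thm3} the tests beyond the first matter only for chains with Jordan blocks of at least linear size.

\end{document}
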